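\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Entire Willmore graphs with slowly growing gradient]
{Entire Willmore Graphs With Slowly Growing Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-affine entire solution of the graphic Willmore equation on $\R^{26}$ with $|Du|=o(|x|^{1/3})$. Thus the Bernstein theorems of Caffarelli--Nirenberg--Spruck and Ecker--Huisken, which hold for minimal graphs in every dimension, fail for Willmore graphs. We also show that a minimal graph with a rotational symmetry becomes a Willmore graph when two dimensions are added to the rotating factor. This gives non-minimal entire Willmore graphs over $\R^n$ for all $n\geq 10$. Finally, an entire Willmore graph with mean curvature $o(|X|^{-1})$ is shown to be a hyperplane if $n\leq 7$ or if it has linear growth.
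\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $M\subset\R^{n+1}$ is called Willmore if it is stationary for $\int H^2d\mu$ under compactly supported variations, that is, if
\begin{equation}\label{Willmore}
\Delta_M H+\Big(|A|^2-\frac12H^2\Big)H=0.
\end{equation}
Here $A$ is the second fundamental form and $H$ is its trace. For a graph $X=(x,u(x))$ put $v=\sqrt{1+|Du|^2}$, so that $H=\dv(Du/v)$. Then \eqref{Willmore} takes the divergence form
\begin{equation}\label{graph}
\dv\left(\frac1v\left(\Big(I-\frac{Du\otimes Du}{v^2}\Big)D(vH)-\frac12H^2Du\right)\right)=0,
\end{equation}
found for $n=2$ in \cite{DD}.

The Bernstein problem asks whether the entire solutions of \eqref{graph} are affine. For $n=2$ this was proved for graphs of finite energy in \cite{CLa}, \cite{LS1}, and for radial graphs by Chen and Li \cite{CLi}. Very recently Chen, Lamm, Li and Wu \cite{CLLW} proved it for bounded gradient, and Luo and Sun \cite{LS2} removed all hypotheses.

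We study the problem in higher dimensions. Minimal graphs solve \eqref{graph}, so the graph of Bombieri, De Giorgi and Giusti \cite{BDG} is a counterexample for $n\geq8$. For minimal graphs, however, a mild restriction on the growth restores the Bernstein property in every dimension. It suffices that $Du$ be bounded (Moser \cite{Mo}), that $|Du|=o(|x|^{1/2})$ (Caffarelli, Nirenberg and Spruck \cite{CNS}), or merely that $|Du|=o(|X|)$ (Ecker and Huisken \cite{EH}). Two questions arise. Is every entire Willmore graph minimal, as it is for $n=2$? Do such growth conditions force a Willmore graph to be flat? Our main result answers the first question negatively and shows that the theorems of \cite{CNS} and \cite{EH} fail for \eqref{graph}.

\begin{thm}\label{main}
For every $n\geq26$ there is a smooth non-affine solution $u$ of \eqref{graph} on $\R^n$ such that
$$
|Du(x)|\leq C(1+|x|)^{\tau},\qquad \tau=\frac{19-\sqrt{337}}{2}=0.3212\ldots<\frac13 .
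$$
For $n=26$ it also satisfies $|u(x)|\leq C(1+|x|)^{1+\tau/3}$, and $|X|H\to0$ as $|X|\to\infty$.
\end{thm}

The construction rests on the following observation. Let $\cC\subset\R^{26}$ be Cartan's minimal cubic cone. It is the zero set of a homogeneous function $f$, of degree $1+\gamma=3.32\ldots$, all of whose level sets are minimal. Write $X=(x,z)$ and $r=|x|$, and consider hypersurfaces $f(x)=g(r,z)$. If $g$ grows at most cubically, they are asymptotic to $\cC\times\R$. They are graphs when $g_z>0$, with slope comparable to $r^\gamma/g_z$. To first order, the minimal surface equation reads $\cD g=0$ and the Willmore equation reads $\cD^2g=0$, where $\cD$ is an axially symmetric Laplacian. In the first case $g_z$ is a positive harmonic function, hence a constant. In the second case it is a positive biharmonic function and may grow quadratically, which lowers the growth of the slope by two powers. We shall perturb the hypersurface
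\begin{equation}\label{model}
f(x)=z\,(1+\epsilon|X|^2),
\end{equation}
with a compact piece replaced by an exact minimal graph, into a Willmore graph. The minimal graph is built in Section \ref{minimal}, and Theorem \ref{main} is proved in Section \ref{slow}.

If slow growth is not required, non-minimal solutions exist in lower dimensions. They come from an exact correspondence, proved in Section \ref{rotation}.

\begin{thm}\label{main2}
Let $F(x,t)$ be smooth and even in $t\in\R$, and let $k\geq1$. If $F(x,|y|)$, $y\in\R^k$, solves the minimal surface equation, then $F(x,|y|)$, $y\in\R^{k+2}$, solves \eqref{graph} and has $H=2F_t/(tv)$. Consequently, for every $n\geq10$ there is an entire Willmore graph over $\R^n$ which is not minimal.
\end{thm}

The graph over $\R^{26}$ in Theorem \ref{main} has $|X|H\to0$. In Section \ref{rigid} we show that a nonflat graph with this property must have $n\geq8$ and superlinear growth.

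\begin{thm}\label{main3}
Let $u$ be a smooth solution of \eqref{graph} on $\R^n$, $n\geq3$, with $|X|H\to0$ as $|X|\to\infty$. If $n\leq7$, or if $|u(x)|\leq C(1+|x|)$, then $u$ is affine.
\end{thm}

The gradient of our example is unbounded. We do not decide whether Moser's theorem holds for \eqref{graph} in all dimensions, nor whether the hypothesis on $H$ can be dropped for $3\leq n\leq7$.

The methods have several precedents. Minimal foliations around minimizing cones go back to \cite{BDG} and \cite{HS}, and to \cite{FK} for isoparametric cones. Simon \cite{Si} constructed entire minimal graphs asymptotic to cylinders over such cones. We need a precise asymptotic bound, which we derive with barriers modeled on those of \cite{BDG}. Stacking the leaves of a foliation is the method of Mooney and Yang \cite{MY} for anisotropic minimal graphs. It is also the method of Sz\'ekelyhidi \cite{Sz}, who used doubly weighted spaces like those of Section \ref{slow} to produce minimal hypersurfaces with cylindrical tangent cones. The linear analogue of Theorem \ref{main2} is due to Weinstein \cite{W}. The flux argument on the nodal set in Section \ref{rigid} is taken from \cite{CLLW}.

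\section{Solutions obtained by rotation}\label{rotation}

Let $N$ be the unit normal of $M$, with $\Delta_MX=HN$. On a graph $N$ points upward, and its vertical component is $\nu=1/v$. Put
$$
J=\Delta_M+|A|^2,\qquad L=J-\frac12H^2,
$$
so that \eqref{Willmore} reads $LH=0$. For surfaces the next identity is due to Rigoli; see \cite[Section 2]{LS2} and \cite[Lemma 2.1]{CLLW}.

\begin{lem}\label{identity}
On any hypersurface, $L(2N+HX)=(LH)X$. If $LH=0$, then for every constant vector $e$ the field
$$
S_e=(N\cdot e)\nabla H-H\nabla(N\cdot e)-\frac12H^2\nabla(X\cdot e)
$$
is divergence free.
\end{lem}

\begin{proof}
The Codazzi equation gives $JN=-\nabla H$. Hence $2LN=-2\nabla H-H^2N$, while $L(HX)=(LH)X+2\nabla H+H^2N$. This proves the identity. With $p=(2N+HX)\cdot e$ we have $2S_e=p\nabla H-H\nabla p$, whose divergence is $pLH-HLp=2(N\cdot e)LH$.
\end{proof}

For vertical $e$, the equation $\dv_MS_e=0$ is \eqref{graph}.

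\begin{proof}[Proof of Theorem \ref{main2}]
For $y\in\R^k$ and $t=|y|>0$, the graph of $F(x,|y|)$ has mean curvature
$$
\dv_{(x,t)}\frac{DF}{v}+(k-1)\frac{F_t}{tv}.
$$
If this vanishes, then the graph with $y\in\R^{k+2}$ has $H=2F_t/(tv)$. The $y$-component of its normal is $-F_ty/(tv)$, so the $y$-component of $2N+HX$ vanishes identically. Lemma \ref{identity} gives $(LH)y=0$, and $LH=0$ by continuity.

The entire minimal graph of \cite{BDG} has the form $F(x,|y|)$ with $x,y\in\R^4$ and $F_t\not\equiv0$. This gives the example for $n=10$. For larger $n$ we extend it constantly in the additional variables.
\end{proof}

\section{A minimal graph associated with Cartan's cone}\label{minimal}

Cartan's cubic \cite{Ca} is a homogeneous polynomial $P$ on $\R^{26}$ with $\Delta P=0$ and $|DP|^2=9|x|^4$. The joint level sets of $|x|$ and $P$ are the orbits of the compact group $F_4\subset SO(26)$. We let this group act on the first factor of $\R^{26}\times\R$. A function is called \emph{symmetric} if it is $F_4$-invariant and odd under the antipodal map. A symmetric function on $\R^{26}$ vanishes on $\cC=\{P=0\}$, because there $x$ and $-x$ lie in the same orbit.

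Write $r=|x|$ and $t=P/r^3=\sin3\theta$ with $|\theta|\leq\pi/6$. Then
$$
Dr\cdot D\theta=0,\qquad |D\theta|=r^{-1},\qquad \Delta\theta=-24r^{-2}\tan3\theta .
$$
We fix the constants
$$
a=\frac{25-\sqrt{337}}2=3+\tau,\qquad \gamma=a-1,\qquad d=25-2\gamma=20.35\ldots .
$$
The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\subsection{The minimal foliation}

\begin{lem}\label{foliation}
There is a symmetric function $f\in C^6(\R^{26}\backslash\{0\})$, homogeneous of degree $a$, whose level sets are minimal and for which $f\asymp r^at$ and $|Df|\asymp r^\gamma$. Put $\zeta=|Df|^{-1}$, and on each level set $\Sigma$ put $\cL=\Delta_\Sigma+2\nabla\log\zeta\cdot\nabla$. Then for radial functions
\begin{equation}\label{radial}
\cL b=c_1b''+c_2\frac{b'}r,\qquad 0\leq c_1\leq1=c_1(0),\quad c_2\geq d-1=c_2(0),
\end{equation}
where $c_1,c_2$ are $C^2$ functions of $t$. Moreover,
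\begin{equation}\label{subharmonic}
0\leq\Delta f\leq Cr^{\gamma-1}t\qquad\text{where }t\geq0.
\end{equation}
\end{lem}

\begin{proof}
The number $m_0=a/3=1.107\ldots$ is the smaller root of $3m^2-25m+24$. Consider the planar system
$$
\dot y=-6my(1-y),\qquad \dot m=(1-y)(3m^2-25m+24)+m^2y(27-25m).
$$
The point $(1,\frac{27}{25})$ is a saddle. Its unstable curve is analytic and transversal to $y=1$, and one branch enters the rectangle $(0,1)\times(\frac{27}{25},m_0)$. We have $\dot m>0$ on the lower side of this rectangle and $\dot m<0$ on the upper side. So the branch stays inside and converges to the node $(0,m_0)$. The ratio of the eigenvalues there is
$$
\mu=\frac{25-6m_0}{6m_0}=2.76\ldots .
$$
Thus the branch is the graph of a function $m(y)\in[\frac{27}{25},m_0]$ which is analytic on $(0,1]$. By Poincar\'e's linearization theorem, near $0$ it is a convergent power series in $y$ and $y^\mu$. Define
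$$
f=r^a\,t\,\exp\int_0^{t^2}\Big(\frac{m_0}{m(y)}-1\Big)\frac{dy}{2y}.
$$
This function is $C^6$ because $2\mu+1>6$. Since $f_t=m_0f/(mt)$, we have $f\asymp r^at$, $f_t\asymp r^a$ and $|Df|\asymp r^\gamma$.

The unit normal of the level sets is
$$
e=\zeta Df=\sin\psi\,\partial_r+\cos\psi\,r^{-1}\partial_\theta,\qquad \tan\psi=m(t^2)\tan3\theta .
$$
Therefore $r\dv e=(25-\psi_\theta-24/m)\sin\psi$. With $y=t^2$ and $T^2=\tan^23\theta=y/(1-y)$, the equation $\psi_\theta=25-24/m$ becomes
$$
6mym'+3m^2(1+T^2)=(1+m^2T^2)(25m-24).
$$
This is the equation for the orbits of our system, so the level sets are minimal.

The tangential part of $x$ is $x^T=r\cos^2\psi\,\partial_r-\sin\psi\cos\psi\,\partial_\theta$, and $|Df|=af/(r\sin\psi)$. Hence
$$
q:=x^T\cdot D\log|Df|=(\psi_\theta-1)\cos^2\psi=24\Big(1-\frac1m\Big)\cos^2\psi .
$$
As $24(1-1/m_0)=\gamma$, we obtain $0\leq\gamma-q\leq Ct^2$. Now \eqref{radial} holds with
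$$
c_1=\cos^2\psi=\frac{1-t^2}{1-t^2+m^2t^2},\qquad c_2=25-c_1-2q .
$$
Finally, $\Delta f=e\cdot D|Df|$ by minimality, and $(x\cdot e)\,e\cdot D\log|Df|=\gamma-q$ by homogeneity. So $\Delta f=(\gamma-q)|Df|^2/(af)$, which gives \eqref{subharmonic}.
\end{proof}

The function $\zeta$ is a Jacobi field on each level set, and $D_ee=-\nabla\log\zeta$. If $T$ denotes projection onto $e^\perp$, it follows that
\begin{equation}\label{divergence}
\dv\big(\zeta(Db)^T\big)=\zeta\cL b .
\end{equation}
For a small vector field $Y$, Taylor's formula gives
\begin{equation}\label{Taylor}
\dv\frac{e+Y}{|e+Y|}=\dv Y^T+O\big(|Y||DY|+r^{-1}|Y|^2\big).
\end{equation}

\subsection{The minimal graph}

\begin{lem}\label{U}
The minimal surface equation has a symmetric entire solution $U$ on $\R^{26}$ with $|U-f|\leq C$.
\end{lem}

\begin{proof}
Where $Du\neq0$, the mean curvature of the graph of a function $u$ satisfies
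\begin{equation}\label{level}
v^3H=\Delta u+|Du|^3\dv\frac{Du}{|Du|}.
\end{equation}
By \eqref{subharmonic}, $f$ is a subsolution in $\Omega=\{P>0\}$. We construct a supersolution there. For a small $\delta>0$ put
$$
\ell=\frac\delta4\log(1+r^{-4}),\qquad \varpi=\frac{\delta}{1+r^4},\qquad f_1=f\exp\ell .
$$
Since $a<4$, we have $f\leq f_1\leq f+C$ in $\Omega$. Also $\ell'=-\varpi/r$ and $0<\ell''\leq5\varpi/r^2$, so \eqref{radial} gives $\cL\ell\leq-14\varpi/r^2$. The gradient of $f_1$ is a positive multiple of $e+Y$, where $Y=f\zeta D\ell$ satisfies $|Y|\leq C\varpi t$ and $r|DY|\leq C\varpi$. By \eqref{divergence} and \eqref{Taylor}, we can fix $\delta<1$ so small that
$$
\dv\frac{Df_1}{|Df_1|}=f\zeta\cL\ell+O(\varpi^2t/r)\leq-c\,\varpi t/r .
$$
By \eqref{subharmonic}, $\Delta f_1\leq C|Df_1|t/r$. Let $\Psi$ be increasing and concave. By \eqref{level}, $\Psi(f_1)$ is a supersolution provided that
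\begin{equation}\label{condition}
\varpi\,r^{2\gamma}\,\Psi'(f_1)^2\geq C_0
\end{equation}
for a certain constant $C_0$. Choose
$$
\Psi(0)=0,\qquad \Psi'(y)=1+By^{-\gamma/(a-\delta)}(1+y)^{-1}.
$$
Since $2\gamma>4$, condition \eqref{condition} holds outside a ball which does not depend on $B$. Inside that ball $f_1\leq Cr^{a-\delta}$, so it holds there when $B$ is large. As $\Psi'-1$ is integrable, $f\leq\Psi(f_1)\leq f+C$ in $\Omega$.

Solve the minimal surface equation on $\{|x|<T\}$ with boundary values $f$. The solution is symmetric by uniqueness, so it vanishes on $\cC$. By comparison it lies between $f$ and $\Psi(f_1)$ in $\Omega$. The interior gradient estimate \cite{BDM} allows us to let $T\to\infty$ along a subsequence.
\end{proof}

Let $M_0$ be the graph of $U$. Points of $\R^{27}$ are written $X=(x,z)$.

\begin{lem}\label{xi}
There is $R_0$ such that, over $|x|\geq R_0$, the graph $M_0$ has a tubular neighborhood of width $cr$ in which it is given by $f(x)=z-\xi(x,z)$. Here $\xi$ is symmetric and $r^j|D^j\xi|\leq C$ for $0\leq j\leq5$.
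\end{lem}

\begin{proof}
Take $X_0\in M_0$ with $r_0=|x_0|$ large, and rescale the ball $B(X_0,r_0/2)$ by the factor $1/r_0$. In the new coordinates $\Theta=r_0^{-a}(z-f)$ is bounded in $C^6$, and $|D\Theta|\geq c$. The subgraph of $U$ minimizes perimeter and lies between $\{\Theta<-Cr_0^{-a}\}$ and $\{\Theta<Cr_0^{-a}\}$. By De Giorgi's regularity theorem \cite{G}, in a ball of fixed radius $M_0$ and $\{\Theta=0\}$ are graphs over one hyperplane. The first is bounded in every $C^j$, and the second in $C^6$.

By \eqref{level}, the rescaled mean curvature of $\{\Theta=0\}$ is $O(r_0^{-2\gamma})$ in $C^4$, and $2\gamma>a$. The Schauder estimates show that the difference of the two graphs is $O(r_0^{-a})$ in $C^5$. Hence so is $\Theta|_{M_0}$. We let $\xi$ be the function $(z-f)|_{M_0}$, extended constantly along the normals of $M_0$.
\end{proof}

\section{Solutions with slowly growing gradient}\label{slow}

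\subsection{Approximate solutions}

Let $R$ be large and $0<\epsilon\leq R^{-3a}$. Constants $c,C$ are independent of $R$ and $\epsilon$, while $C_R$ may depend on $R$. Let $\chi(x)$ be a standard radial cutoff, equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$, and put
$$
g=z-\chi\xi+\epsilon(1-\chi)z|X|^2 .
$$
Let $M$ be the hypersurface which equals $M_0$ over $|x|\leq R$ and is given by $f=g$ over $|x|\geq R_0$. Over $|x|\leq2R$ we mean the solution with $z-f(x)$ bounded. It exists and is unique because $\epsilon|X|^3\leq C$ near $M_0$ for $|x|\leq 4R$, and therefore
\begin{equation}\label{inner}
r^j|D^j(g-z)|\leq C\quad(0\leq j\leq5)\qquad\text{for }R_0\leq|x|\leq4R .
\end{equation}
Over $|x|\geq2R$ the equation is \eqref{model}. Thus $M$ is the graph of a symmetric entire function.

From now on $r=\max\{|x|,1\}$ and $\rho=\max\{|X|,1\}$. We use the quantities
$$
\beta=(1+\epsilon\rho^2)r^{-\gamma},\qquad \eta=\rho^{-1}(\rho+\epsilon\rho^3)^{1/a},\qquad \lambda=\frac{\eta\rho}r .
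$$
On $M$ we have $\rho+\epsilon\rho^3\leq Cr^a$. This follows from the equation $f=g$ where $|z|\geq\rho/2$, and from $a>3$ elsewhere. Hence on $M$
\begin{equation}\label{scales}
\beta=\eta\lambda^\gamma,\qquad \eta\leq\lambda\leq C,\qquad \eta\leq C\rho^{-\sigma},\qquad \sigma=1-\frac3a=0.096\ldots .
\end{equation}
In particular $\beta\to0$ at infinity, uniformly in $R$ and $\epsilon$. We enlarge $R_0$ so that $\beta$ is small for $|x|\geq R_0$.

For a function $\phi$ on $M$, let $|\phi|_j(X)$ be its $C^{j,1/2}$ norm on the geodesic ball of radius $r/10$ about $X$, after rescaling that ball to unit size. Define
$$
\cD=\partial_z^2+\partial_r^2+\frac{d-1}r\partial_r,\qquad h_0=-(2d+6)\,\epsilon\,(1-\chi)\,z\,\zeta .
$$
The symbol $O[\kappa]b$ stands for a sum $\sum_{j=0}^2r^{j-2}E_j\cdot D^jb$ with coefficients satisfying $|E_j|_0\leq C\kappa$.

\begin{lem}\label{approx}
At the scale $r$, the hypersurface $M$ has uniform $C^5$ bounds. We have $\nu\asymp\beta$ and $r|H|_0\leq C\beta$. Moreover, $H=h_0=0$ for $|x|\leq R$, and
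\begin{equation}\label{error}
|H-h_0|_0\leq
\begin{cases}Cr^{-\gamma-2},&|x|\leq3R,\\ C\beta^2/r,&|x|\geq3R.\end{cases}
\end{equation}
For $|x|\geq R_0$ and every function $b(r,z)$,
\begin{equation}\label{Jacobi}
J(\zeta b)=\zeta\big(b_{zz}+\cL b+O[\beta]b\big)=\zeta\big(\cD b+O[\lambda]b\big).
\end{equation}
\end{lem}

\begin{proof}
It suffices to consider $|x|\geq R_0$. Near $M$ we have $g_z\asymp1+\epsilon\rho^2$ and $r^{j-1}|D^jg|\leq C(1+\epsilon\rho^2)$ for $1\leq j\leq5$. So $Y=-\zeta Dg$ and its first four scaled derivatives are $O(\beta)$. The upward normal of the level sets of $g-f$ is
$$
N=-\frac{e+Y}{|e+Y|}.
$$
This gives the $C^5$ bounds and $\nu\asymp\beta$. Formulas \eqref{divergence} and \eqref{Taylor}, applied in $\R^{27}$, give
$$
H=-\dv N=-\zeta(g_{zz}+\cL g)+O(\beta^2/r)
$$
in the norm $|\cdot|_0$. The bound on $H$ follows. So does the first case of \eqref{error}, by \eqref{inner} and $\gamma>1$.

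The function $t$ is a $C^2$ function of $f/r^a$ vanishing at $0$, and $f=g$ on $M$. Hence $|t|_0\leq C(\lambda^a+\beta)\leq C\lambda^a$. For $|x|\geq2R$, \eqref{radial} gives
$$
g_{zz}+\cL g=\epsilon z(6+2c_1+2c_2)=\epsilon z\big(2d+6+O(\lambda^a)\big).
$$
Since $\epsilon\rho r^{-\gamma}\lambda^a\leq\beta\lambda^a/\rho=\beta^2/r$, the second case of \eqref{error} follows.

As an operator on ambient functions, $J$ has coefficients which depend smoothly on $N$ and $DN$. Replacing $N$ by $-e$ changes it by $O[\beta]$. The result is the Jacobi operator of the cylinders $\{f=\mathrm{const}\}\times\R$, which sends $\zeta b$ to $\zeta(b_{zz}+\cL b)$. The second equality in \eqref{Jacobi} follows from \eqref{radial} and the bound on $|t|_0$.
\end{proof}

\subsection{The Jacobi equation}

For $0<s<1$ put
$$
\omega_{s,k}=r^{-\gamma}(\rho/r)^s\rho^k .
$$
We call a weight $\omega$ \emph{admissible} if the following holds for all large $R$ and all $\epsilon\leq R^{-3a}$. There is a linear map $q\mapsto\phi$ on symmetric functions such that $J\phi=q$ and
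$$
\sup_M\omega^{-1}|\phi|_2\leq C\sup_M\omega^{-1}r^2|q|_0,
$$
whenever the right side is finite.

\begin{lem}\label{low}
The weight $\omega=\omega_{s,k}$ is admissible if $0<k<1$.
\end{lem}

\begin{proof}
We construct a supersolution on $M^+=M\cap\{P>0\}$. By \eqref{radial} and \eqref{Jacobi}, there is $R_1$ such that
$$
J(\zeta r^{-s})\leq-cr^{-\gamma-s-2}\qquad\text{for }|x|\geq R_1.
$$
On $M_0$ we have $J\nu=0$ and $\nu\asymp r^{-\gamma}$. Choose $c_0>0$ so small that $2c_0\nu<\zeta r^{-s}$ on $|x|=R_1$. Then choose $R_2$ so large that $c_0\nu>\zeta r^{-s}$ on $|x|=R_2$. We assume $R>R_2$.

On $M_0\cap\{|x|\leq R_2\}$ there is a function $w_0$ with $\nu\leq w_0\leq2\nu$ and $Jw_0<0$. Indeed, take $w_0=\nu b$, where $\dv_M(\nu^2\nabla b)$ is a small negative constant and $b=1$ on the boundary. Let $w_*$ equal $c_0w_0$ for $|x|\leq R_1$, equal $\zeta r^{-s}$ for $|x|\geq R_2$, and equal the minimum of the two in between. Then $0<w_*\leq C\omega$, and $Jw_*\leq-cr^{-\gamma-s-2}$ weakly on $M$.

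Next let $b_1=r^{-s}\rho^{k+s}$. A derivative which falls on the power of $\rho$ gains a factor $r/\rho$. So for a small $\delta>0$,
\begin{equation}\label{narrow}
J(\zeta b_1)\leq-cr^{-2}\omega\qquad\text{on }M\cap\{r\leq\delta\rho\}.
\end{equation}
This holds in fact for any $0<k<3$. Elsewhere in $|x|\geq R_0$ we have $J(\zeta b_1)\leq Cr^{-2}\omega$.

Finally let $b_2=(z+\delta'\rho)^k$. Since $z\geq-C$ on $M^+$, we have $b_2\asymp\rho^k$ there when $\rho$ is large. Since $\cD\rho=d/\rho$ and $0<k<1$, we can fix $\delta'>0$ so small that $\cD b_2\leq-c\rho^{k-2}$. By \eqref{Jacobi} and the inequality
\begin{equation}\label{gain}
\lambda\leq C\lambda^s\leq C\rho^{-\sigma s}(\rho/r)^s,
\end{equation}
we get $J(\zeta b_2)\leq-cr^{-\gamma}\rho^{k-2}+C\rho^{-\sigma s}r^{-2}\omega$. Hence, for a large constant $B$,
$$
J\big(\zeta(b_1+Bb_2)\big)\leq-cr^{-2}\omega
$$
on $M^+$ outside a fixed compact set. Cut this function off inside that set and add a large multiple of $w_*$. We obtain $w\asymp\omega$ with $Jw\leq-cr^{-2}\omega$ weakly on all of $M^+$.

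Symmetric functions on $M$ vanish on $\partial M^+$. Because $w$ is a positive strict supersolution, $-J$ is coercive on the symmetric functions in $H^1_0(M\cap\{|x|<T\})$. As $J$ commutes with the symmetries, $J\phi_T=q$ has a unique solution in this space. The maximum principle on $M^+$ gives
$$
|\phi_T|\leq C\omega\sup\omega^{-1}r^2|q| .
$$
If $q$ has one sign on $M^+$, then $\phi_T$ is monotone in $T$ there. By linearity, $\phi_T$ converges as $T\to\infty$ for every $q$. The Schauder estimates at the scale $r$ finish the proof.
\end{proof}

For $k>1$ the approximate Jacobi field $z\zeta$ obstructs this argument. We first solve the model equation. In the next lemma $\rho=(r^2+z^2)^{1/2}$ on the half plane $r>0$.

\begin{lem}\label{halfplane}
Let $1<k<3$. Let $q(r,z)$ be locally H\"older continuous, odd in $z$ and supported in $\rho\geq1$, with $|q|\leq\rho^{k-2}$. Then $\cD b=q$ has a solution which is odd in $z$, depends linearly on $q$, and satisfies $|b|\leq C\rho^k$.
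\end{lem}

\begin{proof}
Use a radial partition of unity to write $q=\sum_{j\geq0}q_j$, with $q_j$ supported in $2^{j-1}\leq\rho\leq2^{j+1}$. The operator $\cD$ is symmetric for the measure $r^{d-1}drdz$, and $(4^j+\rho^2)^{-1/2}$ is a strict supersolution. Solving on half disks with zero data on the arc and passing to the limit, we obtain odd solutions of $\cD b_j=q_j$ with $|b_j|\leq C2^{jk}$.

In $\rho<2^{j-1}$, separation of variables expands $b_j$ in the functions $\rho^lC_l^{(d-1)/2}(z/\rho)$ with $l$ odd. The $L^2$-normalized Gegenbauer polynomials have supremum norms of polynomial growth in $l$. So the linear term $\alpha_jz$ of $b_j$ satisfies $|\alpha_j|\leq C2^{j(k-1)}$, and
$$
|b_j-\alpha_jz|\leq C2^{jk}\min\{(2^{-j}\rho)^3,\,2^{-j}\rho\}
$$
on the whole half plane. Since $1<k<3$, the series $b=\sum(b_j-\alpha_jz)$ converges locally uniformly and has the required bound.
\end{proof}

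\begin{lem}\label{high}
The weight $\omega=\omega_{s,k}$ is admissible if $1<k<3$.
\end{lem}

\begin{proof}
Let $r^2|q|_0\leq\omega$. It suffices to find a symmetric $\phi$, linear in $q$, with
\begin{equation}\label{step}
|\phi|_2\leq C\omega,\qquad r^2|q-J\phi|_0\leq C\omega_{s,k-\sigma s}.
\end{equation}
Indeed, we can then repeat the step finitely many times, reducing the gain slightly if necessary to avoid the exponent $1$, and end with Lemma \ref{low}.

By \eqref{narrow}, the exhaustion argument in Lemma \ref{low} gives a solution of $J\phi_1=q$ on $M\cap\{r<\delta\rho\}$ with $|\phi_1|\leq C\omega$. Let $\chi_1$ be a function of $r/\rho$, equal to $1$ for $r\leq\delta\rho/2$ and to $0$ for $r\geq3\delta\rho/4$. Then $|\chi_1\phi_1|_2\leq C\omega$. The remainder $q_1=q-J(\chi_1\phi_1)$ is supported in $r\geq\delta\rho/2$ and satisfies $|q_1|_0\leq C\rho^{k-\gamma-2}$.

In the region $r\geq\delta\rho/4$, both $\lambda$ and $\beta$ tend to zero at infinity. So outside a fixed compact set, this part of $M$ is a small graph over $\cC\times\R$ at the scale $\rho$, and its orbits are parametrized by $(r,z)$. Therefore
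$$
q_1=\zeta\tilde q(r,z)+q_2,
$$
where $q_2$ is supported in a fixed compact set, and $\tilde q$ is odd in $z$ with scaled H\"older norm at most $C\rho^{k-2}$.

Let $b$ be the solution of $\cD b=\tilde q$ from Lemma \ref{halfplane}. Its $C^{2,1/2}$ norm at the scale $r$ is at most $C\rho^k$. By \eqref{Jacobi} and \eqref{gain},
$$
r^2|J(\zeta b)-\zeta\tilde q|_0\leq C\lambda r^{-\gamma}\rho^k\leq C\omega_{s,k-\sigma s}\qquad\text{for }|x|\geq R_0 .
$$
Thus $\phi=\chi_1\phi_1+\chi_2\zeta b$ satisfies \eqref{step}, where $\chi_2$ is a radial cutoff vanishing for $|x|\leq2R_0$ and equal to $1$ for $|x|\geq3R_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It suffices to treat $n=26$. Fix $s=1/10$ and put
$$
\omega=r\beta\lambda^{1+s}\eta^s,\qquad \omega'=\epsilon\rho\,r^{-\gamma}\eta\lambda^{3s}.
$$
By \eqref{scales}, $\omega\leq Cr\beta\leq Cr$. Substituting the definitions, we find that $\omega$ is comparable to the larger of $\omega_{s,k_1}$ and a multiple of $\omega_{s,k_2}$, the two being equal at $\rho=\epsilon^{-1/2}$. The exponents are
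$$
k_1=1-(1+2s)\frac\gamma a=0.16\ldots,\qquad k_2=3-(1+2s)\sigma=2.88\ldots .
$$
The same is true of $\omega'/\epsilon$, with $3s$ in place of $s$ and with the exponents
$$
1-(1+3s)\frac\gamma a=0.09\ldots,\qquad 1-(1+3s)\sigma=0.87\ldots .
$$
Split a source term by a cutoff at $\rho\asymp\epsilon^{-1/2}$ and apply Lemmas \ref{low} and \ref{high} to the two pieces. This shows that $\omega$ and $\omega'$ are admissible. Denote the right inverses of $J$ by $G$ and $G'$, and set
$$
\|\phi\|=\sup\omega^{-1}|\phi|_2,\qquad \|h\|'=\sup(\omega')^{-1}|h|_2 .
$$

Two small quantities drive the iteration. First, $r\beta^2/\omega=\eta^{1-s}\lambda^{\gamma-1-s}$ and $r^{-\gamma}\leq C\rho^{-k_1}\omega$. Since $H-h_0$ vanishes for $|x|\leq R$, \eqref{error} gives
\begin{equation}\label{small1}
r^2|H-h_0|_0\leq CR^{-\kappa}\omega
\end{equation}
for a fixed $\kappa>0$. Second, by \eqref{scales},
\begin{equation}\label{small2}
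\frac{r^2\omega'}{\omega}=\frac{\epsilon\rho^2}{1+\epsilon\rho^2}\,\eta^s\Big(\frac\eta\lambda\Big)^{2-2s}\leq C\epsilon^{\sigma s/2}.
\end{equation}

Let $\delta>0$ be small, and let $\phi$ be symmetric with $\|\phi\|\leq\delta$. Then $X+\phi N$ is an immersion. Denote its mean curvature by
$$
H_\phi=H+J\phi+Q(\phi)
$$
and its operator $L$ by $L_\phi$, both pulled back to $M$. The function $H_\phi$ is symmetric, and $L_\phi$ preserves symmetric functions. For two such functions $\phi,\tilde\phi$, the uniform bounds at the scale $r$ give
\begin{equation}\label{nonlinear}
\begin{split}
r^2|Q(\phi)-Q(\tilde\phi)|_0&\leq Cr^{-1}(|\phi|_2+|\tilde\phi|_2)|\phi-\tilde\phi|_2\leq C\delta\,\omega\,\|\phi-\tilde\phi\|,\\
r^2|(L_\phi-L_{\tilde\phi})h|_0&\leq Cr^{-1}|\phi-\tilde\phi|_2|h|_2\leq C\beta\,\|\phi-\tilde\phi\|\,|h|_2 .
\end{split}
\end{equation}
We shall solve the system
\begin{equation}\label{system}
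L_\phi(h_0+h)=0,\qquad H_\phi=h_0+h .
\end{equation}

We begin with the first equation. We have $|h_0|_2\leq C\epsilon\rho r^{-\gamma}$, and hence $\beta|h_0|_2\leq C\omega'$. For $|x|\geq3R$, the first equality in \eqref{Jacobi} with $b=z$ gives $r^2|Jh_0|_0\leq C\omega'$. For $|x|\leq3R$ we have $|Jh_0|_0\leq C_R\epsilon$ and $\epsilon\leq C_R\omega'$. Also $L_0-J=-H^2/2$. Together with Lemma \ref{approx} and \eqref{nonlinear}, these facts yield
$$
r^2|L_\phi h_0|_0\leq C_R\,\omega',\qquad r^2|(L_\phi-J)h|_0\leq C(\delta+R^{-2\sigma})|h|_2 .
$$
For small $\delta$ and large $R$, the equation
$$
h=-G'\big(L_\phi h_0+(L_\phi-J)h\big)
$$
is therefore solved by a Neumann series. Its solution $h(\phi)$ satisfies the first equation of \eqref{system}. By \eqref{nonlinear},
\begin{equation}\label{h}
\|h(\phi)\|'\leq C_R,\qquad \|h(\phi)-h(\tilde\phi)\|'\leq C_R\|\phi-\tilde\phi\| .
\end{equation}

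The second equation of \eqref{system} holds at any fixed point of
$$
\mathcal T(\phi)=G\big(h_0-H+h(\phi)-Q(\phi)\big).
$$
By \eqref{small1}, \eqref{small2}, \eqref{nonlinear} and \eqref{h},
\begin{align*}
\|\mathcal T(\phi)\|&\leq C\delta^2+CR^{-\kappa}+C_R\epsilon^{\sigma s/2},\\
\|\mathcal T(\phi)-\mathcal T(\tilde\phi)\|&\leq\big(C\delta+C_R\epsilon^{\sigma s/2}\big)\|\phi-\tilde\phi\| .
\end{align*}
Choose first $\delta$ small, then $R$ large, and then $\epsilon$ small. Then $\mathcal T$ is a contraction of the ball $\|\phi\|\leq\delta$, and its fixed point solves \eqref{system}.

It remains to see that $X+\phi N$ is an entire graph with the stated bounds. Its normal differs from $N$ by at most $C|\nabla\phi|\leq C\delta\beta$. Since $\nu\asymp\beta$, the vertical component $\nu_\phi$ of the new normal satisfies
$$
\nu_\phi\asymp\beta>0,
$$
provided $\delta$ was chosen small enough. So the projection to $\R^{26}$ is a local diffeomorphism. It is proper because $|\phi|\leq C\delta r$. Hence it is a covering, and therefore a diffeomorphism.

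We have obtained the graph of a function $u\in C^{2,1/2}_{\rm loc}(\R^{26})$ whose mean curvature lies in $C^{2,1/2}_{\rm loc}$ and satisfies \eqref{Willmore}. Applying the Schauder estimates alternately to $u$ and to its mean curvature shows that $u$ is smooth. It is not affine, since $\nu_\phi\to0$ at infinity.

The displacement $\phi N$ changes $r$ and $\rho$ by bounded factors. Thus
$$
|Du|\leq\frac C\beta\leq\frac C\epsilon\,r^{\gamma-2},\qquad |u|\leq C\rho\leq C\epsilon^{-1/3}r^{a/3},\qquad \rho|H_\phi|\leq C_R\beta .
$$
Since $\gamma-2=\tau$ and $a/3=1+\tau/3$, the theorem is proved. \qed

\section{Solutions with decaying mean curvature}\label{rigid}

In this section $M$ is a graph satisfying the hypotheses of Theorem \ref{main3}.

\begin{lem}\label{blowdown}
Every sequence $t_j\to\infty$ has a subsequence along which $t_j^{-1}M$ converges to a hyperplane through the origin. Away from the origin the convergence is smooth and of multiplicity one.
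\end{lem}

\begin{proof}
Let $E$ be the subgraph of $u$. The vertical extension of $N$ has divergence $-H(x)$. So a compactly supported change from $E$ to $E'$ decreases the perimeter by at most $\int_{E\triangle E'}|H(x)|\,dX$. The rescaled functions $t_jH(t_jx)$ tend to zero in $L^1_{\rm loc}$. Hence a subsequence of $t_j^{-1}E$ converges, together with its perimeter measures, to a perimeter minimizing set $E_\infty$ which contains its downward translates. The connected hypersurfaces $t_j^{-1}M$ eventually meet each sphere about the origin. By the monotonicity formula so does $\partial E_\infty$, and thus $0\in\partial E_\infty$.

If $u$ has linear growth, then $E_\infty$ is the subgraph of a function of linear growth. This function is a smooth solution of the minimal surface equation \cite[Chapter 14]{G}, and it is affine by \cite{BDM}, \cite{Mo}.

If $n\leq7$, a tangent cone of $\partial E_\infty$ at infinity is smooth away from its vertex \cite{G}. On its link, which is connected, we have $\nu\geq0$ and $\Delta\nu+|A|^2\nu=0$. So either $A\equiv0$ or $\nu\equiv0$. In the second case the cone is a vertical cylinder, and is therefore smooth at the vertex too. In both cases it is flat, and $\partial E_\infty$ is a hyperplane by monotonicity.

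Away from the origin the rescaled mean curvatures tend to zero locally uniformly. Allard's theorem \cite{A} gives convergence as single graphs in $C^{1,\alpha}$, and hence in $W^{2,p}$ for every $p<\infty$. Elliptic estimates for \eqref{Willmore} then give smooth convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\rho=|X|$ and $m(t)=\max_{\rho=t}|H|$. By Lemma \ref{blowdown}, $\rho|A|\to0$, and $L\rho^{-1/2}<0$ for $\rho\geq t_0$. Since $\rho^{1/2}H\to0$, the maximum principle gives
\begin{equation}\label{decay}
|H|\leq m(t)(t/\rho)^{1/2}\qquad\text{for }\rho\geq t\geq t_0 .
\end{equation}
Consider a sequence as in Lemma \ref{blowdown} with $m(t_j)>0$, and put $H_j(y)=H(t_jy)/m(t_j)$. If the $H_j$ are locally bounded away from the origin, a subsequence converges smoothly to a harmonic function on the punctured hyperplane.

We claim that the limit cannot be $\pm|y|^{2-n}$. Let $e$ be the normal of the limit hyperplane. By Lemma \ref{identity}, the flux of $S_e$ through $M\cap\{\rho=t_j\}$ is zero. After division by $t_j^{n-2}m(t_j)$, it converges to the flux of the gradient of the limit function through the unit sphere. This proves the claim.

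Suppose that $\liminf t^{n-2}m(t)>0$. Then we can choose $t_j\to\infty$ so that the maximum of $t^{n-3/2}m(t)$ on $[t_0,t_j]$ is attained at $t_j$. The limit of $H_j$ is bounded by $|y|^{3/2-n}$ for $|y|\leq1$, and by $|y|^{-1/2}$ for $|y|\geq1$. It is therefore $\pm|y|^{2-n}$, contrary to the claim. Hence $t_j^{n-2}m(t_j)\to0$ along some sequence $t_j\to\infty$.

Let $S$ be the field $S_e$ with $e$ vertical. Let $\chi_j$ be a standard cutoff, equal to $1$ for $\rho\leq2t_j$ and to $0$ for $\rho\geq3t_j$. By \eqref{decay} and interior estimates,
$$
\int_M|S||\nabla\chi_j|\leq Ct_j^{n-2}m(t_j)\to0 .
$$
Test $\dv_MS=0$ with $\chi_j\min\{H_+/\delta,1\}$. Since $S=\nu\nabla H+O(|H|)$ on the support of $\chi_j$, we get
$$
\limsup_{\delta\to0}\frac1\delta\int_{\{0<H<\delta\}}\chi_j\,\nu|\nabla H|^2\leq\int_M|S||\nabla\chi_j| .
$$
If $H$ had a zero with $\nabla H\neq0$, the coarea formula would bound the left side below by a positive constant independent of $j$. So there is no such zero. By Hopf's lemma, either $H\equiv0$ or $H$ never vanishes.

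In the second case, Harnack's inequality and \eqref{decay} show that a limit of $|H_j|$ is a positive harmonic function on the punctured hyperplane which tends to zero at infinity. It must be $|y|^{2-n}$, again contrary to the claim. Therefore $M$ is minimal. By Lemma \ref{blowdown} its density at infinity is one, so it is a hyperplane.
\end{proof}

\end{document}
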